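\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar{d}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Asymptotics of ancient ovals]{A short proof of the unique asymptotics of symmetric ancient ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angenent, Daskalopoulos and Sesum determined the behavior as $t\to-\infty$ of every compact noncollapsed ancient mean curvature flow in $\R^{n+1}$ with $O(1)\times O(n)$ symmetry. We give a short proof of their theorem. An explicit barrier and the Liouville theorem for the heat equation take the place of the shrinker foliation, the inner-outer estimate and the Merle--Zaag alternative.
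\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ancient ovals}
A family of closed hypersurfaces $M_t=\pd K_t\subset\R^{n+1}$, $n\ge2$, moves by mean curvature flow (MCF) if its normal velocity is $-H\nu$, where $\nu$ is the outward unit normal. The flow is \emph{ancient} if it is defined for all sufficiently negative times. The following condition goes back to Sheng and Wang \cite{SW} and Andrews \cite{An}.

\begin{definition}
The flow is noncollapsed if $H>0$ and there is a constant $c>0$ such that, for all $t$, each $p\in M_t$ is touched by a ball of radius $c/H(p,t)$ from the inside of $K_t$ and by another such ball from the outside.
\end{definition}

Compact noncollapsed ancient flows other than shrinking spheres are called \emph{ancient ovals}. Examples were constructed by White \cite{Wh} and by Haslhofer and Hershkovits \cite{HH}, and Angenent \cite{Ang} computed their asymptotics formally. Angenent, Daskalopoulos and Sesum \cite{ADS1} proved that all $O(1)\times O(n)$ symmetric ovals have these asymptotics. This was the starting point for their uniqueness theorem \cite{ADS2}, and it is the result we reprove here.

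\subsection{The symmetric flow and its asymptotics}
A compact noncollapsed ancient flow is convex \cite{HK}, so it contracts to a round point \cite{Hu1}. We let this happen at time $0$. If the flow is $O(1)\times O(n)$ symmetric, the point is the origin and
\[
M_t=\{(x,x')\in\R\times\R^n : |x|\le d(t),\ \|x'\|=U(x,t)\},
\]
with $U$ even and concave in $x$. We call $p_t=(d(t),0)$ the tip, and we write
\[
m=n-1,\qquad y=\frac{x}{\sqrt{-t}},\qquad \tau=-\log(-t).
\]
The hypersurfaces $\bar M_\tau=M_t/\sqrt{-t}$ move by \emph{rescaled MCF}, that is, with outward normal velocity $\frac12X\cdot\nu-H$. Their profile $u(y,\tau)=U(x,t)/\sqrt{-t}$ solves
\begin{equation}\label{eq-u}
u_\tau=\frac{u_{yy}}{1+u_y^2}-\frac y2u_y+\frac u2-\frac mu
\qquad\text{for } |y|<\bd(\tau):=\frac{d(t)}{\sqrt{-t}}.
\end{equation}
We set $u=0$ for $|y|\ge\bd(\tau)$.

\begin{theorem}[Angenent--Daskalopoulos--Sesum \cite{ADS1}]\label{thm-main}
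Let $M_t$ be a smooth compact noncollapsed ancient solution of MCF with $O(1)\times O(n)$ symmetry. Unless $M_t$ is a shrinking sphere, it has the following asymptotics.
\begin{enumerate}
\item[(i)] {\bf Parabolic region.} As $\tau\to-\infty$, uniformly for bounded $y$,
\[
u(y,\tau)=\sqrt{2(n-1)}\Bigl(1-\frac{y^2-2}{4|\tau|}\Bigr)+o(|\tau|^{-1}).
\]
\item[(ii)] {\bf Intermediate region.} As $\tau\to-\infty$, uniformly for $z\in\R$,
\[
\bar u(z,\tau):=u(z\sqrt{|\tau|},\tau)\longrightarrow\sqrt{(n-1)(2-z^2)_+}.
\]
\item[(iii)] {\bf Tip region.} The curvature $\lambda(t):=H(p_t,t)$ equals $H_{\max}(t)$. As $t_*\to-\infty$, the flows
\[
\tilde M_{t_*}(t)=\lambda(t_*)\bigl(M_{t_*+t\lambda(t_*)^{-2}}-p_{t_*}\bigr)
\]
converge smoothly on compact sets to the Bowl soliton of speed one.
\end{enumerate}
\end{theorem}

The Bowl is the unique complete convex $O(n)$ invariant hypersurface through the origin that translates under MCF with velocity $-e_1=(-1,0)$; see \cite{AW}. The factor $\sqrt{n-1}$ in (ii) is omitted in the introduction of the arXiv version of \cite{ADS1}, but appears in Lemma~6.1 there and in \cite{ADS2}. Rescaling about a time other than $0$ multiplies $y$ and $u$ by $1+O(e^\tau)$ and shifts $\tau$ by $O(e^\tau)$, so it does not affect the statement.

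The proof also gives the diameter and the maximal curvature, as in \cite{ADS1}. We write $a\sim b$ for $a/b\to1$.

\begin{corollary}\label{cor-size}
If $M_t$ is not a shrinking sphere, then as $t\to-\infty$
\[
d(t)\sim\sqrt{2|t|\log|t|},\qquad H_{\max}(t)\sim\sqrt{\frac{\log|t|}{2|t|}}.
\]
\end{corollary}

\subsection{Earlier proofs}
The main difficulty is to control the solution far from the origin by its behavior for bounded $y$. In \cite{ADS1} this is done by constructing a foliation by self-shrinkers and finding the asymptotics of its leaves. The foliation supplies barriers, and a calibration which leads to a weighted $L^2$ ``inner-outer'' estimate. The ODE lemma of \cite{FK,MZ} then shows that either the neutral or the unstable mode of the linearized equation dominates, and a separate argument excludes the second case.

Du and Haslhofer \cite{DH} and Du and Zhu \cite{DZ} extended this method to other cylinders. Bamler and Lai \cite{BaL1} replaced the foliation by a general PDE--ODI principle based on pseudolocality. It gives expansions to all orders and underlies their classification \cite{BaL2}. The recent short argument of Choi and Haslhofer \cite{CH2} for part of that classification takes the expansion (i) as an input. These works treat much more general flows. We use none of their results, and we rely on convexity and symmetry throughout.

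Our proof follows a single quantity,
\begin{equation}\label{eq-eps}
\eps(\tau)=\sup_{\sigma\le\tau}\ \sup_{0<y\le\bd(\sigma)}\Phi(y,\sigma),
\qquad
\Phi(y,\tau)=\frac{u(0,\tau)^2-u(y,\tau)^2}{y^2}.
\end{equation}
An explicit barrier, lying between two ellipsoids, shows that this supremum is almost attained for bounded $y$. The Liouville theorem shows that $\Phi$ is almost constant there. One Gaussian integral then yields $\eps\sim m/|\tau|$. Since $\Phi$ vanishes on cylinders of every radius, it does not see the unstable mode, and there is no alternative to exclude.

Several ideas are borrowed. From \cite{ADS1} we keep the comparison with caps whose boundary lies in the parabolic region, and the projection onto $y^2-2$, which goes back to \cite{FK}. The treatment of the sphere in section~\ref{sec-limit}, the deduction of Corollary~\ref{cor-geom}(a) from Lemma~\ref{lem-R}, the upper bound in section~\ref{sec-inter}, and the use of the Harnack inequality to differentiate the asymptotics of $d(t)$ also come from \cite{ADS1}. Suprema over earlier times are combined with barriers in \cite{BC,DH}. The equation for $u_y$ is exploited in \cite{CH1}, and barriers along cylindrical ends are obtained by gluing in \cite{CCS}. Our proof of Lemma~\ref{lem-R} is an intersection argument in the spirit of \cite{AAG}. What we have not found in the literature is the explicit barrier of Lemma~\ref{lem-barrier}, the sharp estimate of Proposition~\ref{prop-key}, and their combination with the Liouville theorem.

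\subsection{Outline of the paper}
Section~\ref{sec-limit} states the general results that we quote. In section~\ref{sec-geom} we compare the two principal curvatures. Section~\ref{sec-apriori} contains the key estimate for $\eps$. The three parts of Theorem~\ref{thm-main} are proved in sections~\ref{sec-parabolic}, \ref{sec-inter} and~\ref{sec-tip}. The barrier is written down in section~\ref{sec-barrier}, which is an independent computation.

\section{The backward limit}\label{sec-limit}

Besides convexity, convergence to a round point, and interior estimates for linear parabolic equations and for MCF \cite{EH}, we use three standard facts about a compact noncollapsed ancient flow. All three are also used in \cite{ADS1}.

\begin{enumerate}
\item[(A)] (Wang \cite{W}, Haslhofer--Kleiner \cite{HK}.) Every sequence $\tau_i\to-\infty$ has a subsequence along which $\bar M_{\tau_i}$ converges, smoothly on compact sets, to a rotation of $\R^{n-j}\times S^j(\sqrt{2j})$ for some $1\le j\le n$.
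\item[(B)] (Huisken \cite{Hu2}.) The integral $\int_{\bar M_\tau}e^{-\|X\|^2/4}$ is nonincreasing in $\tau$, and it is constant only if $\bar M_\tau$ is stationary.
\item[(C)] (Hamilton \cite{Ha}.) The track $\{(X,t):t<0,\ X\in K_t\}$ is convex. This is the Harnack inequality for compact convex ancient flows, expressed as concavity of the arrival time; see \cite[Corollary~2.2]{BoL}.
\end{enumerate}

If some limit in (A) is the sphere, then the integral in (B) has the same limit as $\tau\to-\infty$ and as $\tau\to+\infty$, so $M_t$ is a shrinking sphere. We exclude this case from now on. The axis of every limit in (A) is then an $O(1)\times O(n)$ invariant subspace of dimension between $1$ and $n-1$, and the only such subspace is the $y$-axis. Therefore
\begin{equation}\label{eq-cyl}
u(\cdot,\tau)\to\sqrt{2m}\quad\text{in } C^\infty_{\rm loc}(\R)\quad\text{as }\tau\to-\infty.
\end{equation}

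\section{Geometric properties of the solution}\label{sec-geom}

The principal curvatures of $M_t$ are $\kappa=U^{-1}(1+U_x^2)^{-1/2}$, with multiplicity $m$, and $R\kappa$, where
\[
R=-\frac{UU_{xx}}{1+U_x^2}=-\frac{uu_{yy}}{1+u_y^2}\ge0.
\]
In terms of $R$, the flow equation and its rescaled form \eqref{eq-u} read
\begin{equation}\label{eq-square}
(U^2)_t=-2m-2R,\qquad (u^2)_\tau=u^2-yuu_y-2m-2R.
\end{equation}

\begin{lemma}\label{lem-R}
We have $R\le1$.
\end{lemma}

\begin{proof}
Since $(x^2+U^2)_{xx}=2(1+U_x^2)(1-R)$, we must show that $x^2+U^2$ is convex in $x$. Suppose that it is not, at some time $t$. Then there are $b,c\in\R$ and $\delta>0$ such that
\[
F(x,t)=x^2+U^2+2nt-bx-c
\]
satisfies, at that time and for some $x_1<x_2<x_3$ in $[-d(t),d(t)]$,
\begin{equation}\label{eq-bad}
F(x_1,t)\le-\delta e^t,\qquad F(x_2,t)\ge\delta e^t,\qquad F(x_3,t)\le-\delta e^t.
\end{equation}
Fix $b,c,\delta$, and call a time \emph{bad} if it admits three such points. The bad times form a closed subset of $(-\infty,0)$. For very negative $t$ the function
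\[
F/|t|=y^2+u^2-2n-be^{\tau/2}y-ce^\tau
\]
is positive where $|y|\ge2n$, and by \eqref{eq-cyl} it is convex where $|y|\le 2n$. Such times are not bad, so there is a first bad time $t$.

At that time replace $x_2$ by a maximum point of $F$ on $[x_1,x_3]$. Then replace $x_1$ and $x_3$ by minimum points on $[-d(t),x_2]$ and $[x_2,d(t)]$. This preserves \eqref{eq-bad} and the strict ordering. As a function on $M_t$, $F=\|X\|^2+2nt-bx-c$ now has a local maximum over $x_2$ and local minima over $x_1$ and $x_3$, even if these are tips. It solves $\pd_tF=\Delta_{M_t}F$ along normal trajectories. Hence $F-\delta e^t$ has negative derivative along a trajectory through a point over $x_2$, while $F+\delta e^t$ has positive derivative over $x_1$ and $x_3$. Slightly earlier times are therefore bad, a contradiction.
\end{proof}

\begin{corollary}\label{cor-geom}
{\upshape(a)} The maximum of $H$ on $M_t$ is attained at the tip.

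{\upshape(b)} We have $2m\le u(0,\tau)^2\le2n$ and $|uu_y|\le\sqrt{2n}$.
\end{corollary}

\begin{proof}
For $x\ge0$ we have $(\kappa^{-2})_x=2UU_x(1+U_x^2)(1-R)\le0$. So $\kappa$ is smallest at $x=0$ and largest at the tip. Now $H=(m+R)\kappa\le n\kappa$, with equality at the tip, which is umbilic. This proves (a). The monotonicity of $\kappa$ also gives $|uu_y|\le u(1+u_y^2)^{1/2}\le u(0,\tau)$. The bounds on $u(0,\tau)$ follow by integrating the first equation in \eqref{eq-square} at $x=0$ up to the extinction time.
\end{proof}

\section{The a priori estimate}\label{sec-apriori}

\subsection{Consequences of concavity}
The function $\eps$ in \eqref{eq-eps} is positive and nondecreasing. For any $L$ we have $\Phi\le2n/L^2$ when $y\ge L$, while $\Phi\to0$ uniformly on $(0,L]$ by \eqref{eq-cyl} and evenness. Hence $\eps(\tau)\to0$ as $\tau\to-\infty$. By the definition of $\eps$ and Corollary~\ref{cor-geom}(b),
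\begin{equation}\label{eq-lower}
\eps(\tau)\,\bd(\tau)^2\ge2m,\qquad u(y,\tau)^2\ge2m-\eps(\tau)y^2\quad\text{for all }y.
\end{equation}
Let
\[
I_\tau=\{y:2\eps(\tau)y^2\le1\}.
\]
If $0<y\in I_\tau$, then $2y\le\bd(\tau)$, and concavity gives
\[
0\le-u_y(y,\tau)\le\frac{u(0,\tau)-u(2y,\tau)}{y}\le\frac{u(0,\tau)^2-u(2y,\tau)^2}{y\,u(0,\tau)}.
\]
Since $u(0,\tau)\ge1$, it follows that
\begin{equation}\label{eq-gradient}
|u_y(y,\tau)|\le4\eps(\tau)|y|\qquad\text{for }y\in I_\tau.
\end{equation}

\subsection{Lower barriers}
The key estimate says that $\eps$ is determined, with an almost sharp constant, by the parabolic region.

\begin{prop}\label{prop-key}
For every $\eta>0$ there are $L,\mu_0>0$ and $\tau_0\in\R$ with the following property. If $0<\mu\le\mu_0$, $\tau_1\le\tau_0$, and
\[
\Phi(y,\tau)\le\mu\qquad\text{for }0<y\le L,\ \tau\le\tau_1,
\]
then $\eps(\tau_1)\le(1+2\eta)\mu$.
\end{prop}

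We deduce it from the next lemma, which is proved in section~\ref{sec-barrier}.

\begin{lemma}\label{lem-barrier}
For every $\eta>0$ there are $A,\mu_0>0$ such that for each $0<\mu\le\mu_0$ there is a smooth function $W$ on $(0,\infty)$, with $W'<0$ and
\begin{equation}\label{eq-W}
2m-(1+2\eta)\mu y^2\le W(y)\le2m+A\mu-(1+\eta)\mu y^2,
\end{equation}
for which $H<\frac12X\cdot\nu$ on the smooth hypersurface
\[
\Sigma=\{(y,y')\in\R\times\R^n:y>0,\ \|y'\|^2=W(y)\}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Take $A$, $\mu_0$ and $W$ from Lemma~\ref{lem-barrier}. Choose $\ell$ with $\eta\ell^2>A$, and put $L=2\ell$. Decrease $\mu_0$ so that $(1+2\eta)\mu_0\ell^2<2m$. Then
\begin{equation}\label{eq-W-ell}
0<W(\ell)<2m-\mu\ell^2.
\end{equation}
Choose $\tau_0$ so that $\bd(\tau)>L$ for $\tau\le\tau_0$. The hypothesis persists when $\tau_1$ is decreased, so it is enough to prove $\Phi(\cdot,\tau_1)\le(1+2\eta)\mu$.

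We rescale about a new time, chosen to make the central radius exactly $\sqrt{2m}$ at $t_1=-e^{-\tau_1}$. Define $T$ by
\[
U(0,t_1)^2=2m(T-t_1).
\]
Corollary~\ref{cor-geom}(b) gives $0\le T\le|t_1|$. For $t\le t_1$ let $\hat K_t=K_t/\sqrt{T-t}$, with profile $\hat u(y,t)$. Its boundary moves by rescaled MCF in the time $-\log(T-t)$. It converges to the cylinder of radius $\sqrt{2m}$ as $t\to-\infty$, because $(T-t)/|t|\to1$.

Since $(U^2)_t\le-2m$, we have $\hat u(0,t)^2\ge2m$ for all $t\le t_1$. Moreover $\ell\sqrt{T-t}\le L\sqrt{|t|}$, and the quotient defining $\Phi$ is invariant under dilations. The hypothesis therefore gives
\begin{equation}\label{eq-boundary}
\hat u(y,t)^2\ge2m-\mu y^2\qquad\text{for }0\le y\le\ell,\ t\le t_1.
\end{equation}

Consider the compact solid cap $\Omega=\{(y,y'):y\ge\ell,\ \|y'\|^2\le W(y)\}$. By \eqref{eq-W-ell} it lies strictly inside the limiting cylinder, hence in the interior of $\hat K_t$ for very negative $t$. By \eqref{eq-W-ell} and \eqref{eq-boundary}, its flat face $\Omega\cap\{y=\ell\}$ lies in the interior of $\hat K_t$ for all $t\le t_1$.

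Suppose that $\pd\hat K_t$ meets $\Omega$ for the first time at some $t\le t_1$. A point of contact lies on $\Sigma\cap\{y>\ell\}$. There the outward normals agree, and the mean curvature of $\pd\hat K_t$ is at most that of $\Sigma$. By Lemma~\ref{lem-barrier} the outward velocity $\frac12X\cdot\nu-H$ of $\pd\hat K_t$ is positive at this point. The point was thus outside $\hat K_t$ slightly earlier, a contradiction.

We conclude that $\Omega\subset\hat K_{t_1}$. Together with \eqref{eq-W} and \eqref{eq-boundary}, this gives $\hat u(y,t_1)^2\ge2m-(1+2\eta)\mu y^2$ for all $y$. As $\hat u(0,t_1)^2=2m$, this is the required bound on $\Phi(\cdot,\tau_1)$.
\end{proof}

\section{The parabolic region}\label{sec-parabolic}

In this section all limits are taken as $\tau\to-\infty$, and $\eps$ stands for $\eps(\tau)$. Put
\[
k(\tau)=R(0,\tau)=-uu_{yy}(0,\tau)=\lim_{y\to0}\Phi(y,\tau),
\]
so that $0\le k\le\eps$. Part (i) of Theorem~\ref{thm-main} will follow from the next statement.

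\begin{prop}\label{prop-rate}
We have $k(\tau)\sim\eps(\tau)\sim m/|\tau|$.
\end{prop}

\subsection{The shape of the profile}

\begin{lemma}\label{lem-shape}
Uniformly for bounded $y$,
\[
-uu_y=(k+o(\eps))\,y\qquad\text{and}\qquad\Phi=k+o(\eps).
\]
\end{lemma}

\begin{proof}
Let $\tau_i\to-\infty$, and set $q_i(y,\tau)=u_y(y,\tau_i+\tau)/\eps(\tau_i)$ for $\tau\le0$. Differentiating \eqref{eq-u} shows that $q_i$ solves the linear equation
\[
q_\tau=\Bigl(\frac{q_y}{1+u_y^2}\Bigr)_y-\frac y2q_y+\frac m{u^2}\,q,
\]
with coefficients evaluated at time $\tau_i+\tau$. These converge locally smoothly, by \eqref{eq-cyl} and \eqref{eq-u}. Since $\eps$ is nondecreasing, \eqref{eq-gradient} gives $|q_i|\le4|y|$ on $I_{\tau_i}\times(-\infty,0]$. By interior estimates a subsequence converges in $C^\infty_{\rm loc}(\R\times(-\infty,0])$ to a solution of
\[
q_\tau=q_{yy}-\frac y2q_y+\frac12q,\qquad|q|\le4|y|.
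\]
Then $P(x,t)=\sqrt{-t}\;q\bigl(x/\sqrt{-t},-\log(-t)\bigr)$ solves $P_t=P_{xx}$ for $t\le-1$, and $|P|\le4|x|$. The interior estimate on a backward parabolic cylinder of radius $r$ gives $|P_{xx}(x,-1)|\le C(|x|+r)/r^2$. Letting $r\to\infty$ we obtain $q_{yy}(\cdot,0)=0$.

The sequence $\tau_i$ was arbitrary, so $u_{yyy}=o(\eps)$ for bounded $y$. Hence $u_y=(u_{yy}(0,\tau)+o(\eps))\,y$. Multiplying by $-u$, and using $u(y,\tau)/u(0,\tau)\to1$ and $k\le\eps$, we get the first claim. The second follows by integration.
\end{proof}

\subsection{The equation for the amplitude}
Let
\[
\rho=(4\pi)^{-1/2}e^{-y^2/4},\qquad\psi=y^2-2,\qquad\cL=\pd_y^2-\frac y2\pd_y+1.
\]
Then $\cL\psi=0$, $\int_\R\psi\rho\,dy=0$ and $\int_\R y^2\psi\rho\,dy=8$. Recalling that $u=0$ beyond the tips, we define
\[
\alpha(\tau)=-\frac18\int_\R u^2\psi\rho\,dy.
\]

\begin{lemma}\label{lem-ode}
We have $\alpha=k+o(\eps)$ and $\alpha'=\alpha^2/m+o(\eps^2)$.
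\end{lemma}

\begin{proof}
At the endpoints of $I_\tau$ we have $\rho\le e^{-1/(8\eps)}$. So if $|f|$ is bounded by a fixed polynomial, then the values of $f\rho$ at these endpoints and its integral over $\R\setminus I_\tau$ are $o(\eps^2)$. In particular, since $\int\psi\rho\,dy=0$,
\[
\alpha=\frac18\int_{I_\tau}\Phi(|y|,\tau)\,y^2\psi\rho\,dy+o(\eps^2).
\]
The quotient $(\Phi-k)/\eps$ is bounded by $1$ in absolute value, and it tends to $0$ pointwise by Lemma~\ref{lem-shape}. Dominated convergence gives $\alpha=k+o(\eps)$.

By \eqref{eq-square}, Lemma~\ref{lem-R} and Corollary~\ref{cor-geom}(b), we have $|(u^2)_\tau|\le C(1+|y|)$ wherever $u>0$. Thus the continuous function $u^2$ is Lipschitz in $\tau$ with constant $C(1+|y|)$, and it is smooth away from the tips. We may therefore differentiate under the integral, and
\[
\alpha'=-\frac18\int_{I_\tau}v_\tau\psi\rho\,dy+o(\eps^2),\qquad v:=u^2-2m.
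\]
Since $v_{yy}=-2R+2(1-R)u_y^2$, equation \eqref{eq-square} can be written as
\[
v_\tau=\cL v-2(1-R)u_y^2.
\]
Now $\psi\rho\,\cL v=\bigl(\rho(v_y\psi-v\psi_y)\bigr)_y$, and $v$, $v_y$ are bounded. So the term $\cL v$ contributes only boundary terms of size $o(\eps^2)$, and
\[
\alpha'=\frac14\int_{I_\tau}(1-R)u_y^2\,\psi\rho\,dy+o(\eps^2).
\]
On $I_\tau$ we have $0\le(1-R)u_y^2\le16\eps^2y^2$ by \eqref{eq-gradient}. For fixed $y$, Lemma~\ref{lem-shape} and \eqref{eq-cyl} give $(1-R)u_y^2=k^2y^2/(2m)+o(\eps^2)$. Dominated convergence yields $\alpha'=k^2/m+o(\eps^2)=\alpha^2/m+o(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rate}]
Let $\alpha^*(\tau)=\sup_{\sigma\le\tau}\alpha(\sigma)$. By Lemma~\ref{lem-ode}, $\alpha\to0$ and $0\le\alpha^*\le(1+o(1))\eps$. Fix $\eta>0$ and take $L$ from Proposition~\ref{prop-key}. If $\tau$ is sufficiently negative, Lemmas~\ref{lem-shape} and~\ref{lem-ode} give
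\[
\Phi(y,\sigma)\le\alpha(\sigma)+\eta\eps(\sigma)\le\alpha^*(\tau)+\eta\eps(\tau)
\qquad\text{for }0<y\le L,\ \sigma\le\tau.
\]
The right side is positive and tends to $0$, so we may use it as $\mu$ in Proposition~\ref{prop-key}. We get $\eps\le(1+2\eta)(\alpha^*+\eta\eps)$. As $\eta$ is arbitrary,
\begin{equation}\label{eq-alpha-star}
\alpha^*\sim\eps.
\end{equation}

Let $\tau$ be very negative. Since $\alpha^*(\tau)>0$ and $\alpha\to0$, the supremum $\alpha^*(\tau)$ is attained at some $\sigma\le\tau$. There $\alpha(\sigma)=\alpha^*(\sigma)\ge\eps(\sigma)/2$, so $\alpha'(\sigma)>0$ by Lemma~\ref{lem-ode}. This forces $\sigma=\tau$. Hence $\alpha=\alpha^*$, and by \eqref{eq-alpha-star} and Lemma~\ref{lem-ode},
\[
k\sim\alpha\sim\eps,\qquad(1/\alpha)'\to-1/m.
\]
Integration gives $\alpha\sim m/|\tau|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}(i)}
At $y=0$ equation \eqref{eq-square} reads $v_\tau=v-2k$. As $v$ is bounded for all $\tau\in\R$,
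\[
u(0,\tau)^2-2m=2\int_0^\infty e^{-\sigma}k(\tau+\sigma)\,d\sigma=\frac{2m+o(1)}{|\tau|}.
\]
Here we used Proposition~\ref{prop-rate} for $\sigma\le\sqrt{|\tau|}$, and $0\le k\le1$ for larger $\sigma$. By Lemma~\ref{lem-shape} and Proposition~\ref{prop-rate} it follows that, uniformly for bounded $y$,
\begin{equation}\label{eq-parabolic}
u(y,\tau)^2=2m-\frac{m(y^2-2)+o(1)}{|\tau|}.
\end{equation}
Taking the square root proves (i). \qed

\section{The intermediate region}\label{sec-inter}

We prove Theorem~\ref{thm-main}(ii). The lower bounds are already in hand: by \eqref{eq-lower} and Proposition~\ref{prop-rate},
\begin{equation}\label{eq-liminf}
\liminf_{\tau\to-\infty}\bar u(z,\tau)^2\ge m(2-z^2)_+,\qquad
\liminf_{\tau\to-\infty}\frac{\bd(\tau)^2}{|\tau|}\ge2.
\end{equation}

For the upper bounds fix $z>0$ and $L>2$, and consider those $\tau$ for which $\bar u(z,\tau)>0$. Put $t=-e^{-\tau}$, $x=z\sqrt{|t||\tau|}$ and $s=-x^2/L^2$. If $\tau$ is very negative, then $s<t$ and $\log|s|\sim|\tau|$. By \eqref{eq-square} the function $U^2+2mt$ is nonincreasing in time at this fixed $x$. At time $s$ we may apply \eqref{eq-parabolic} with $y=L$. Thus
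\[
U(x,t)^2+2mt\le U(x,s)^2+2ms=-\frac{x^2}{L^2}\cdot\frac{m(L^2-2)+o(1)}{|\tau|}.
\]
Dividing by $|t|$ we find
\[
\bar u(z,\tau)^2\le2m-m(1-2L^{-2})z^2+o(1)\qquad\text{whenever }\bar u(z,\tau)>0.
\]
Since $L$ is arbitrary, $\limsup\bar u(z,\tau)^2\le m(2-z^2)_+$. The same inequality shows that for each $z>\sqrt2$ we have $\bar u(z,\tau)=0$ for all very negative $\tau$. With \eqref{eq-liminf}, and with \eqref{eq-cyl} at $z=0$, this gives pointwise convergence in (ii), as well as
\begin{equation}\label{eq-diam}
\bd(\tau)\sim\sqrt{2|\tau|},\qquad\text{that is,}\qquad d(t)\sim\sqrt{2|t|\log|t|}.
\end{equation}
The functions $\bar u(\cdot,\tau)$ are nonnegative and nonincreasing in $|z|$, and their limit is continuous with compact support. So the convergence is uniform. \qed

\section{The tip region}\label{sec-tip}

\subsection{Proof of Corollary~\ref{cor-size}}
By Corollary~\ref{cor-geom}(a) we have $H_{\max}=\lambda=-d'$. By (C) the function $d$ is concave. Hence for every $\theta>1$,
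\[
\frac{d(\theta t)-d(t)}{(\theta-1)|t|}\le\lambda(t)\le\frac{d(t)-d(t/\theta)}{(1-1/\theta)|t|}.
\]
By \eqref{eq-diam}, $d(\theta t)/d(t)\to\sqrt\theta$. Letting first $t\to-\infty$ and then $\theta\to1$, we obtain
\begin{equation}\label{eq-lambda}
\lambda(t)\sim\frac{d(t)}{2|t|}\sim\sqrt{\frac{\log|t|}{2|t|}}.
\end{equation}
Together with \eqref{eq-diam} this proves the corollary. \qed

\subsection{Proof of Theorem~\ref{thm-main}(iii)}
By \eqref{eq-lambda} we have $\lambda(t_*)^{-2}=o(|t_*|)$. So the flows $\tilde M_{t_*}(t)$ are defined on time intervals exhausting $\R$, and
\[
\frac{\lambda(t_*+t\lambda(t_*)^{-2})}{\lambda(t_*)}\to1\qquad\text{uniformly for bounded }t.
\]
For bounded $t$, the principal curvatures of $\tilde M_{t_*}(t)$ therefore lie between $0$ and $1+o(1)$, and its tip is at $(-t+o(1))e_1$. The interior estimates of \cite{EH} bound all derivatives of the curvature, and noncollapsedness provides interior tangent balls of a uniform radius. Hence every sequence $t_*\to-\infty$ has a subsequence along which the flows converge, smoothly on compact sets, to a convex $O(n)$ invariant flow $\pd K^\infty_t$, $t\in\R$, with $-te_1\in\pd K^\infty_t$.

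By (C) the track $\{(X,t):X\in K^\infty_t\}$ is a closed convex set, and it contains the line $\{(-te_1,t):t\in\R\}$. A closed convex set is invariant under translation along any line that it contains. Thus $K^\infty_t=K^\infty_0-te_1$, and the limit is the Bowl. Since the limit does not depend on the subsequence, the whole family converges. \qed

\section{Constructing the barrier}\label{sec-barrier}

It remains to prove Lemma~\ref{lem-barrier}. On a hypersurface $\|y'\|^2=W(y)$ with $W'<0$, put $N=(4W+W'^2)^{1/2}$. Then
\[
\nu=\frac{(-W',2y')}{N},\qquad H=\frac{2(m+R)}{N},\qquad R=\frac{W'^2-2WW''}{4W+W'^2},
\]
where $R$ now denotes the ratio of principal curvatures of this hypersurface. These formulas extend by continuity to the tip, where $W=0$ and $N>0$. The inequality $H<\frac12X\cdot\nu$ is therefore equivalent to
\begin{equation}\label{eq-sub}
2R<W-\frac y2W'-2m.
\end{equation}
On a long ellipsoid the right side is constant, while $R$ is small except near the tip, where it rises to $1$. So we only need to steepen an ellipsoid near its tip.

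Define $s_0>0$ by $(1+\frac32\eta)s_0^2=2m$. Choose a smooth nondecreasing function $h:[0,\infty)\to[1+\eta,1+2\eta]$ with
\[
h(s_0)=1+\tfrac32\eta,\qquad s_0^3h'(s_0)>4.
\]
Fix $0<s_-<s_0<s_+$ such that $s^3h'(s)\ge4$ on $[s_-,s_+]$. The function $g(s)=s^2h(s)$ has $g'>0$ for $s>0$, and $g(s_-)<2m<g(s_+)$. With $A>0$ to be chosen, set
\[
W(y)=2m+A\mu-g(s),\qquad s=\sqrt\mu\,y.
\]
Then $W'<0$, the bounds \eqref{eq-W} hold, and \eqref{eq-sub} becomes
\begin{equation}\label{eq-sub2}
2R<A\mu+\tfrac12s^3h'(s).
\end{equation}
For $s\le s_+$ we have $W'^2=\mu g'^2\le C\mu$ and $|W''|=\mu|g''|\le C\mu$, where $C$ depends on neither $A$ nor $\mu$.

If $s\le s_-$, then $W\ge c:=2m-g(s_-)>0$, and so
\[
2R\le\frac{W'^2}{2W}+|W''|\le\Bigl(\frac C{2c}+C\Bigr)\mu.
\]
Since $h'\ge0$, the choice $A=C/(2c)+C+1$ gives \eqref{eq-sub2} in this range.

Finally choose $\mu_0$ so small that $2m+A\mu_0<g(s_+)$ and $C\mu_0\le2$. For $\mu\le\mu_0$, the first condition ensures that $s<s_+$ on all of $\Sigma$. The second gives $|W''|\le2$, hence $R\le1$. As $\frac12s^3h'\ge2$ on $[s_-,s_+]$, inequality \eqref{eq-sub2} holds on the rest of $\Sigma$, including the tip. This proves Lemma~\ref{lem-barrier} and completes the proof of Theorem~\ref{thm-main}. \qed

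\end{document}
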